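\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=.85in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmP}{Provisional Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Bc}{\mathcal B}
\newcommand{\la}{\lambda}
\newcommand{\e}{\epsilon}
\newcommand{\co}{\mathfrak m}
\newcommand{\Leb}{\operatorname{Leb}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\Id}{\operatorname{Id}}

\title{Absolute continuity of stable holonomies for mappings of Banach spaces without Lyapunov regularity}
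\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that, for $C^\infty$ mappings of Banach spaces, a measurable matching of exponentially asymptotic orbits between two $k$-dimensional disks is absolutely continuous as soon as the orbits converge at a faster rate than the first disk is contracted. No invariant measure, invariant splitting, injectivity or compactness is assumed, and stable sets are not required to be manifolds. For $C^r$ mappings and a pair of transversals we find the exact range of $r$ in which absolute continuity holds, and we compute the Jacobian. Along tempered orbits, $C^{1+\alpha}$ is enough.
\end{abstract}

\section{Introduction and Setting}

Absolute continuity of stable holonomies allows a statement about almost every point of one disk to be carried to another disk, provided the statement depends only on the distant future. It underlies Hopf's argument and the observability of SRB measures. A Banach space has no ambient volume, so one tests typicality on finite dimensional families of initial conditions, and absolute continuity is what makes different families comparable.

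The property goes back to Anosov and Sinai \cite{AS} and, under nonuniform hyperbolicity, to Pesin \cite{P}; see also \cite{KS,PS}. In infinite dimensions it was proved by Lian, Young and Zeng for systems with center manifolds \cite{LYZ}, by Lian, Liu and Lu in Hilbert spaces \cite{LLL}, and by Blumenthal and Young in Banach spaces \cite{BY}. The theorem of \cite{BY} is our starting point. It concerns injective $C^2$ maps with injective derivatives, together with a compactly supported invariant measure over which the derivative is quasi-compact, and it continues to be used in that form \cite{MLZ}. In finite dimensions, Ben Ovadia \cite{BO} has treated certain orbits with subexponential contraction.

These results are about stable manifolds of orbits that carry a splitting with uniform or tempered estimates, of the kind supplied by the multiplicative ergodic theorem. Their conclusion, however, is about volume, and orbits typical for volume need not be Lyapunov regular \cite{KLNS}. In this paper we dispense with such estimates. We keep only two asymptotic rates: the rate at which matched orbits converge, and a lower rate for the growth of tangent vectors to the disks. This has a cost in smoothness, which we determine exactly. To our knowledge the result is new for $C^\infty$ diffeomorphisms of compact manifolds as well. When tempered estimates are available there is no cost, and we obtain the absolute continuity and Jacobian formula of \cite{BY} for $C^{1+\alpha}$ maps that need not be injective.

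The proof replaces graph transforms by Taylor polynomials and semialgebraic geometry, following Yomdin \cite{Y} and Gromov \cite{G}. The idea of counting charts against the size of the derivative, so as to find good geometry at Lebesgue typical points, comes from the work of Burguet \cite{Bu} and of Ben Ovadia and Burguet \cite{BOB} on SRB measures. There is an additional difficulty here: we cannot assume that the points reached on the second disk are typical, since that is the assertion to be proved. Induced volumes and $\Omega$-balls are borrowed from \cite{BY}.

\bigskip
We work in the following setting. Let $(\Bc,|\cdot|)$ be a real Banach space, $U\subset\Bc$ an open set, and $f:U\to\Bc$ a map. For $1<r<\infty$ write $r=r_0+\alpha$ with $r_0$ an integer and $0<\alpha\le1$. A map has \emph{$C^r$ bound $M$} on an open set if its Fr\'echet derivatives of orders $1,\dots,r_0$ are bounded there by $M$ and the last one is $\alpha$-H\"older with constant $M$. It is $C^r$ if it has such a bound near every point.

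A point $x$ is \emph{admissible} if its forward orbit is defined and, for some $M$, the map $f$ is defined and has $C^r$ bound $M$ on all the open balls $B(f^nx,1/M)$, $n\ge0$. For $r=\infty$ we ask this for each finite order separately. If $f$ is $C^r$, every point whose orbit has compact closure in $U$ is admissible. For admissible $x$ let
\[
R(x)=\lim_{n\to\infty}\frac1n\log\sup_{l\ge0}|df^n_{f^lx}|<\infty .
\]
Fix real numbers $\la^-,\la^+,R$ with $\la^-<\min\{0,\la^+\}$, $\la^+\le R$ and $R>0$. The \emph{strong stable set} of $x$ is
\[
W^{ss}_x=\Big\{y:\ \limsup_{n\to\infty}\frac1n\log|f^nx-f^ny|\le\la^-\Big\}.
\]
Writing $\co(L)=\inf_{|v|=1}|Lv|$, we say that a disk $\Sigma$ is \emph{transversal at} $x\in\Sigma$ if
\[
\liminf_{n\to\infty}\frac1n\log\co(df^n_x|T_x\Sigma)\ge\la^+ .
\]
Our hypotheses are:
\begin{itemize}
\item[(H1)] $f$ is $C^r$ with $1<r\le\infty$, and $\Sigma^1,\Sigma^2\subset U$ are $C^r$ embedded open disks of the same finite dimension $k$.
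\item[(H2)] $A\subset\Sigma^1$ is a Borel set and $p:A\to\Sigma^2$ is a Borel map, called a \emph{holonomy}, with $p(x)\in W^{ss}_x$. All points of $A\cup p(A)$ are admissible and satisfy $R(\cdot)\le R$.
\item[(H3)] $\Sigma^1$ is transversal at every point of $A$.
\end{itemize}
The smoothness condition, regarded as true when $r=\infty$, is
\begin{equation}\label{main}
(\la^+-\la^-)(R-r\la^-)>(R-\la^-)^2 .
\end{equation}

\begin{thmP}
Under (H1)--(H3), the holonomy $p$ is absolutely continuous if $r=\infty$. The same is true for finite $r$ if $\Sigma^2$ is transversal on $p(A)$ and either \eqref{main} holds or the orbits converge to tempered ones. Whenever \eqref{main} fails, there is a singular holonomy between two everywhere transversal disks.
\end{thmP}

Section 2 contains the geometric tools, and Section 3 shows that the iterates of a disk are close to polynomials of bounded degree. Absolute continuity is {\bf Theorem A}, proved in Section 4. Section 5 gives the Jacobian ({\bf Theorem B}) and the tempered case ({\bf Theorem C}). The optimality of \eqref{main} is {\bf Theorem D}, in Section 6.

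\section{Preliminaries}

\subsection{Volumes and polynomial maps}\label{sec:vol}

As in \cite{BY}, the \emph{induced volume} on a $k$-dimensional normed space is the Haar measure $\vol$ for which the unit ball has the volume $\omega_k$ of the Euclidean unit ball. The determinant of a linear map on such a space is the factor by which it multiplies volume, the image being given its own induced volume; it is zero if the map is not injective. Determinants are multiplicative, and $\co(L)^k\le\det L\le|L|^k$. A disk $\Sigma$ parametrized by $\sigma$ carries the volume $\nu_\Sigma=\sigma_*(\det d\sigma\cdot\Leb)$. By the Brunn--Minkowski inequality applied to $S-S$, a set $S$ of diameter at most $2t$ in a $k$-dimensional normed space has volume at most $\omega_kt^k$. Products of Banach spaces carry the maximum norm, except that a product of Euclidean spaces is Euclidean.

A polynomial map of degree at most $D$ from $\R^k$ into a Banach space takes its values in a subspace of dimension $q\le\binom{k+D}{k}$. By John's theorem this subspace has a Euclidean norm lying between $|\cdot|$ and $\sqrt q\,|\cdot|$. Thus the lemmas below can be applied to Banach-valued polynomials with the loss of bounded factors. We call a polynomial map $P$ on $\R^k$ a \emph{graph map} if $u$ is an affine function of $P(u)$.

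\subsection{Semialgebraic sets}

The \emph{complexity} of a semialgebraic set is the number of variables plus the sum of the degrees of the polynomials describing it; the coefficients play no role. We use the following standard facts \cite{vdD,YC}, where ``bounded'' means bounded in terms of the complexity of the data.
\begin{itemize}
\item[(S1)] Boolean operations, polynomial images and quantification over real variables produce semialgebraic sets of bounded complexity.
\item[(S2)] A semialgebraic set has a bounded number of connected components.
\item[(S3)] If $W$ is semialgebraic and $\pi$ is a linear map to $\R^i$, there is a semialgebraic $W'\subset W$ of bounded complexity and dimension at most $i$ with $\pi W'=\pi W$.
\end{itemize}

\begin{thm}[Yomdin--Gromov \cite{Y,G}; see \cite{BN} for a proof]\label{YG}
A semialgebraic set $W\subset[-1,1]^q$ of dimension at most $i$ is the union of the images of a bounded number of $C^2$ maps $(0,1)^i\to W$ whose first and second derivatives have norm at most $1$.
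\end{thm}

In particular the Hausdorff measure $\mathcal H^i(W)$ is bounded. If $W=P(Y)$ for a graph map $P$, the charts have the form $P\circ\theta$ with $\theta:(0,1)^k\to Y$ of class $C^2$.

In the next two lemmas all norms are Euclidean, all degrees and complexities are at most $D$, and $C$ depends only on $k,q,D$. The grid argument in the first is the classical one of Vitushkin and Ivanov; see \cite{YC}.

\begin{lem}\label{cover}
Let $P',P'':\R^k\to\R^q$ be polynomial, with $P'$ a graph map. Let $P=(P',P'')$, $L\ge1$ and
\[
S=\{u:\ |P'(u)|\le1,\ \det dP_u\le L\det dP'_u\}.
\]
Then $P(S)$ is covered by at most $CL$ unit cubes.
\end{lem}

\begin{proof}
Let $W=P(S)$, and let $\pi_I$ be the projection onto a set $I$ of $i$ coordinates. We claim that $\mathcal H^i(\pi_IW)\le CL$. For $i>k$ the left side vanishes. For $i\le k$ take $W'\subset W$ as in (S3). The projection $\pi':P(\R^k)\to P'(\R^k)$ is a diffeomorphism. At points of $W$ its singular values are at most $1$ and have product at least $1/L$, so it multiplies $i$-dimensional volumes by at least $1/L$. Hence
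$\mathcal H^i(\pi_IW)\le\mathcal H^i(W')\le L\,\mathcal H^i(\pi'W')\le CL$.

Now consider the closed cubes of a grid $a+\Z^{2q}$. For each cube meeting $W$, choose a face of least dimension meeting $W$. This face spans a plane $\pi_I^{-1}(b)$ with $b\in\pi_I(a+\Z^{2q})$. Its relative boundary misses $W$, so its relative interior contains a whole component of $W\cap\pi_I^{-1}(b)$. By (S2), the number of cubes meeting $W$ is at most
\[
C\sum_I\#\big(\pi_IW\cap\pi_I(a+\Z^{2q})\big).
\]
The average of this over $a\in[0,1]^{2q}$ is at most $CL$.
\end{proof}

The second lemma says that a polynomial image which comes very close to a typical point of another one must be flat there, and nearly tangent to it. Note that the exceptional set is measured on the first image only.

\begin{lem}\label{two}
Let $P^1,P^2,Q:\R^k\to\R^q$ be polynomial, with $Q$ a graph map, and let $Y\subset\{|P^2|\le1,\ |Q|\le1\}$ be semialgebraic. For $0<\eta<1/C$ there is a Borel set $E\subset\R^k$ with
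$\int_E\det dP^1\le C\eta$
such that the following hold whenever $x\notin E$, $y\in Y$ and $|P^1x-P^2y|\le\eta^4$.
\begin{itemize}
\item[(a)] There is a $C^2$ map $\theta:B(0,\eta)\to Y$ with $\theta(0)=y$ such that the first and second derivatives of $(P^2,Q)\circ\theta$ have norm at most $1$, and $\co(d(P^2\circ\theta)_0)\ge\eta$.
\item[(b)] Every unit vector of $dP^1_x(\R^k)$ is within $C\eta$ of $dP^2_y(\R^k)$.
\end{itemize}
\end{lem}

\begin{proof}
Apply Theorem \ref{YG} to $(P^2,Q)(Y)$. It suffices to treat the points $y$ in the image of one chart $\theta:(0,1)^k\to Y$. Divide $(0,1)^k$ into cubes of side $h=1/\lceil\eta^{-2}\rceil$. Fix one of them, let $B$ be the derivative of $P^2\circ\theta$ at its center, and let $1\ge\sigma_1\ge\dots\ge\sigma_k$ be the singular values of $B$. Choose orthonormal coordinates in $\R^q$ whose first $k$ axes are the corresponding singular directions, and put $I_0=\{1,\dots,k\}$.

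If $y$ comes from this cube and $|P^1x-P^2y|\le\eta^4$, then by Taylor's formula $P^1x$ lies in a fixed box with sides $Ch(\sigma_i+h)$ for $i\le k$ and $Ch^2$ for $i>k$. Let $X$ be the preimage of this box under $P^1$. For a set $I$ of $k$ coordinates, $\pi_IP^1$ has at most $D^k$ nondegenerate preimages of any value, by B\'ezout's theorem. The area formula therefore gives
\begin{equation}\label{minors}
\int_X\det d(\pi_{I_0}P^1)\le Ch^k(\sigma_k+h),\qquad
\int_X\sum_{I\ne I_0}\det d(\pi_IP^1)\le Ch^{k+1}.
\end{equation}
Recall that $\det dP^1\le\sum_I\det d(\pi_IP^1)$.

We put all of $X$ into $E$ if the cube is within $\eta$ of the boundary of $(0,1)^k$, or if $\sigma_k\le2\eta$. For the other cubes we put into $E$ the part of $X$ on which $\sum_{I\ne I_0}\det d(\pi_IP^1)\ge\eta\det dP^1$. There are $h^{-k}$ cubes, at most $C\eta h^{-k}$ of them near the boundary. So \eqref{minors} gives $\int_E\det dP^1\le C(\eta+h/\eta)\le C\eta$.

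If $x\notin E$, then $y=\theta(w)$ with $w$ in one of the other cubes, and $|d(P^2\circ\theta)_w-B|\le Ch$. Translating $w$ to the origin gives (a). It also follows that $dP^2_y(\R^k)$ is a graph of slope at most $C\eta$ over the first $k$ coordinates. The same holds for $dP^1_x(\R^k)$ by Cramer's rule, and (b) follows.
\end{proof}

\section{Preparation: polynomial models of iterated transversals}

\subsection{Bowen maps and uniformity sets}\label{sec:unif}

Let $\Sigma$ be either disk, and let $\sigma:O\to\Sigma$ be a $C^r$ parametrization by an open ball of $\R^k$. We identify $\Sigma$ with $O$, and add superscripts $1,2$ when both disks are present. Fix $\la$ with $\la^-<\la<\min\{0,\la^+\}$ and put $\mu=-\la>0$. On the open sets where they make sense, define $F_{-1}=\Id$ and
\[
F_j=f^j\circ\sigma,\qquad G_n=(e^{\mu j}F_j)_{0\le j\le n}\in\Bc^{n+1},\qquad J_n=\det dG_n .
\]
Write $d_n(u,u')=|G_nu-G_nu'|$, allowing $u,u'$ to be on different disks. By (H2), $\sup_nd_n(x,px)<\infty$ for every $x\in A$.

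Assume \eqref{main}. We call $\la$ \emph{allowed} if \eqref{main} remains true with $\la$ in place of $\la^-$. This is so for all $\la$ close to $\la^-$, and for every $\la$ as above if $r=\infty$. Fix an allowed $\la$. If $r=\infty$, we work with a sufficiently large finite order, again denoted by $r$. Increase $R$ slightly, so that $R(\cdot)<R$ on $A\cup p(A)$, and choose $\chi<\la^+$ and $0<\gamma<\chi+\mu$ such that
\[
\kappa=\kappa(r,\mu,\gamma):=(R+r\mu)\tau-(R+\mu)>0,\qquad\text{where }\ \tau=\frac{\gamma}{R+\mu}\in(0,1).
\]
This choice is the only use of \eqref{main}. Put $c_0=\kappa/(4r)$. Since $\kappa<(r-1)\mu\tau$, we have $4c_0<\mu\tau<\gamma$.

For $-1\le l\le j$, let $g_{l,j}$ be the map from time $l$ to time $j$, that is, $f^{j-l}$ if $l\ge0$ and $F_j$ if $l=-1$. For $M\ge1$ let $\Lambda_M$ be the set of $u\in O$ whose forward orbit is defined and such that, for all $-1\le l\le j$,
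\begin{itemize}
\item[(U1)] $g_{l,l+1}$ is defined and has $C^r$ bound $M$ on $B(F_lu,1/M)$;
\item[(U2)] $g_{l,j}$ is defined and $|dg_{l,j}|\le Me^{R(j-l)}$ on $B(F_lu,M^{-1}e^{-R(j-l)})$.
\end{itemize}
Let $\Lambda^*_M\subset\Lambda_M$ be the subset on which also
\begin{itemize}
\item[(U3)] $\co(dG_n(u))\ge M^{-1}e^{(\chi+\mu)n}$ for all $n\ge0$.
\end{itemize}
These sets increase with $M$. They are Borel, being relatively closed among the points whose orbits are defined. Every admissible $x\in\Sigma$ with $R(x)<R$ belongs to some $\Lambda_M$. Indeed, for some $N$ we have $|df^N|\le\frac12e^{RN}$ along its orbit, hence $|df^N|\le e^{RN}$ on balls of a fixed radius about the orbit, and (U2) follows by composition. If $\Sigma$ is transversal at $x$, then $x$ belongs to some $\Lambda_M^*$.

\medskip\noindent
{\it Conventions.} In Sections 3 and 4, the constants $C$ and the meaning of ``$n$ large'' may depend on $M$, the disks and the exponents, but not on the points considered. No constant $C$ depends on $n$.

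\medskip
Let $u_0\in\Lambda_M$. The chain rule for $g_{l,j}=g_{l+1,j}\circ g_{l,l+1}$ is linear in the derivatives of the outer map, so (U1) yields a constant $C_0>1$ such that
\begin{equation}\label{chain}
g_{l,j}\text{ is defined and has $C^r$ bound }C_0^{j-l}\text{ on }B(F_lu_0,C_0^{-(j-l)}).
\end{equation}
Since $\gamma-R\tau=\mu\tau>c_0$, (U2) shows that for large $n$ and $|u-u_0|\le e^{(c_0-\gamma)n}$,
\begin{equation}\label{early}
|F_ju-F_ju_0|\le Ce^{Rj}|u-u_0|,\qquad|dF_j(u)|\le Ce^{Rj}\qquad(-1\le j\le\tau n).
\end{equation}

\subsection{Approximation by polynomials of bounded degree}

For $-1\le m\le n$ let
\[
H_{n,m}(u)=\big(e^{\gamma n}u,\ (e^{\mu j}F_ju)_{0\le j\le m}\big),\qquad H_n=H_{n,n}.
\]
The next lemma holds for any triple $(r,\mu,\gamma)$ with $\mu>0$, $0<\gamma<R+\mu$ and $\kappa>0$. It does not involve (U3).

\begin{lem}\label{poly}
There is $D$ such that, for all large $n$ and all $u_0\in\Lambda_M$, there are polynomial maps $\bar F_0,\dots,\bar F_n$ of degree at most $D$, with $\bar F_ju_0=F_ju_0$, having the following property. Define $\bar G_n$ and $\bar H_{n,m}$ by putting $\bar F_j$ in place of $F_j$. Suppose that $-1\le m\le n$ and
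\[
|H_{n,m}u-H_{n,m}u_0|\le e^{c_0n}\qquad\text{or}\qquad|\bar H_{n,m}u-\bar H_{n,m}u_0|\le e^{c_0n}.
\]
Then $H_{n,m}$ is defined near $u$, and at $u$ we have, for all $v\in\R^k$,
\[
|H_{n,m}-\bar H_{n,m}|\le e^{-\kappa n/4},\qquad
|dH_{n,m}v-d\bar H_{n,m}v|\le e^{-\kappa n/4}|dH_{n,m}v| .
\]
\end{lem}

\begin{proof}
Put $\rho=e^{c_0n}$ and, for $-1\le j\le n$,
\[
s_j=\min\{e^{Rj-\gamma n},\,e^{-\mu j}\},\qquad\e_j=e^{Rj-(R+r\mu)\tau n}.
\]
The two terms in $s_j$ agree at $j=\tau n$. Both $s_j$ and $s_j^r/\e_j$ are largest there, while $\e_j/s_j$ is largest at $j=n$. Hence
\begin{equation}\label{weights}
s_j\le e^{-\mu\tau n}\le\rho^{-4},\qquad s_j^r\le\e_j\le e^{-\kappa n}s_j .
\end{equation}

Let $C_0^\delta=e^{c_0}$, and cut time into blocks of length $\lfloor\delta n\rfloor$, starting at $-1$. For $j\ge0$ let $l<j$ be the last block endpoint before $j$, let $g=g_{l,j}$, and let $\bar g$ be the Taylor polynomial of $g$ of degree $r_0$ at $F_lu_0$. Define $\bar F_{-1}=\Id$ and $\bar F_j=\bar g\circ\bar F_l$. The number of blocks is bounded, and so are the degrees. By \eqref{chain}, $g$ has $C^r$ bound $\rho$ on $B(F_lu_0,1/\rho)$. On the smaller ball $B(F_lu_0,C\rho s_l)$ we thus have
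\begin{equation}\label{taylor}
|g-\bar g|\le C\rho^{r+1}s_l^r,\quad|dg-d\bar g|\le C\rho^rs_l^{r-1},\quad
\Lip(d\bar g)\le C\rho,\quad|d\bar g|\le Ce^{R(j-l)},
\end{equation}
where the last bound follows from the third and from (U2) at the center.

We show by induction on $j\le m$ that $F_j$ is defined near $u$ and that, at $u$,
\begin{equation}\label{induct}
|F_j-\bar F_j|\le C\rho^{r+1}\e_j,\qquad|dF_jv-d\bar F_jv|\le C\rho^{r+2}\e_j|dH_{n,j}v| .
\end{equation}
This proves the lemma, because $\e_j\le e^{-\kappa n}e^{-\mu j}$ and $(r+2)c_0<3\kappa/4$.

The case $j=-1$ is trivial. Assume \eqref{induct} at time $l$. Then $|F_lu-\bar F_lu|\le s_l$. So both $F_lu$ and $\bar F_lu$ lie within $C\rho s_l$ of $F_lu_0$, by \eqref{early} if $l\le\tau n$ and by the hypothesis on $u$ otherwise. The same two cases give $|dF_lv|\le Cs_l|dH_{n,l}v|$. By \eqref{taylor},
\begin{align*}
|F_j-\bar F_j|&\le C\rho^{r+1}s_l^r+Ce^{R(j-l)}|F_l-\bar F_l|,\\
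|dF_jv-d\bar F_jv|&\le C\big(\rho^rs_l^{r-1}+\rho|F_l-\bar F_l|\big)|dF_lv|+Ce^{R(j-l)}|dF_lv-d\bar F_lv| .
\end{align*}
Since $s_l^r\le\e_l\le e^{R(j-l)}\e_l=\e_j$, we obtain \eqref{induct} at time $j$. The constant is enlarged once per block, hence a bounded number of times.
\end{proof}

\subsection{Two counting lemmas}

By (U3), for large $n$ we have
\begin{equation}\label{HG}
|dH_nv|=|dG_nv|\quad\text{on }\Lambda_M^* .
\end{equation}
The first lemma gives the number of pieces that volume would predict, up to a power of $n$. By the $H$-diameter of a set we mean the diameter of its image under $H$.

\begin{lem}\label{count}
Fix $0<c\le c_0/3$ and let $T=e^{cn}$. For large $n$ and any $J>0$, the set $\{u\in\Lambda^*_M:J_n(u)\le J\}$ is a union of at most $n^CJT^{-k}$ sets of $H_n$-diameter at most $T$.
\end{lem}

\begin{proof}
Choose times $-1=m_0<\dots<m_s=n$, with $s\le C$ and with gaps at most $cn/(R+\mu)$. On $\Lambda_M$, the quantity $\det dH_{n,m}$ lies in $[1,e^{Cn}]$ and is nondecreasing in $m$. So our set splits into at most $n^C$ nonempty classes, on each of which $a_i\le\det dH_{n,m_i}<2a_i$ for fixed powers of two $a_0\le\dots\le a_s$. By \eqref{HG}, $a_s\le J$. We show by induction that a class is a union of at most $Ca_iT^{-k}$ sets of $H_{n,m_i}$-diameter at most $T$. For $i=0$, cover $O$ by cubes of diameter $Te^{-\gamma n}$.

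Let $S$ be one of the sets at step $i$, let $u_0\in S$, and write $m=m_i$, $m'=m_{i+1}$. For $u\in S$ we have $|F_mu-F_mu_0|\le CTs_m\le CTe^{-4c_0n}$ by \eqref{early} and \eqref{weights}. So (U2) applies from time $m$ to time $m'$, and gives $|H_{n,m'}u-H_{n,m'}u_0|\le CT^2\le e^{c_0n}$. Thus Lemma \ref{poly} applies on $S$ for both $m$ and $m'$. In particular, $S$ has $\bar H_{n,m}$-diameter at most $2T$, and on $S$
\[
\det d\bar H_{n,m'}\le C\,(a_{i+1}/a_i)\det d\bar H_{n,m}.
\]
Apply Lemma \ref{cover} with $P'=(\bar H_{n,m}-\bar H_{n,m}u_0)/(CT)$ and with $P''$ the remaining coordinates of $\bar H_{n,m'}/(CT)$, using Euclidean norms as in Sect.~\ref{sec:vol}. After subdividing the cubes, $S$ is a union of at most $Ca_{i+1}/a_i$ sets of $\bar H_{n,m'}$-diameter at most $T/2$. These have $H_{n,m'}$-diameter at most $T$.
\end{proof}

The second lemma localizes a set of close orbits on a transversal. Let $c_1=\frac12\min\{c_0,\chi+\mu-\gamma\}$.

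\begin{lem}\label{few}
Let $n$ be large, and let $S\subset\Lambda^*_M$ have $d_j$-diameter at most $3Me^{c_1j}$ for every $j\le n$. Then $S$ is a union of at most $n^C$ sets of Euclidean diameter at most $e^{-\gamma n}$.
\end{lem}

\begin{proof}
Choose times $n_0<\dots<n_s=n$, with $n_0$ a large constant, $s\le C\log n$ and $\gamma(n_{i+1}-n_i)\le c_1n_{i+1}$. It suffices to show that a subset $S'\subset S$ of diameter at most $e^{-\gamma n_i}$ splits into at most $C$ sets of diameter at most $e^{-\gamma m}$, where $m=n_{i+1}$.

The $H_m$-diameter of $S'$ is at most $3Me^{c_1m}$. Apply Lemma \ref{poly} at time $m$ and at some $u_0\in S'$, and give the span of the values of $\bar H_m$ a Euclidean norm. By (U3), $S'$ lies in the semialgebraic set
\[
Y=\{u:\ |\bar H_mu-\bar H_mu_0|\le Ce^{c_1m},\ \ \co(d\bar H_m(u))\ge C^{-1}e^{(\chi+\mu)m}\},
\]
which has bounded complexity. By Theorem \ref{YG}, $Y$ is covered by at most $C$ charts $\theta:(0,1)^k\to Y$ with $|d(\bar H_m\circ\theta)|\le Ce^{c_1m}$. For these, $|d\theta|\le Ce^{(c_1-\chi-\mu)m}\le Ce^{-(\gamma+c_1)m}$, so their images are small enough.
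\end{proof}

\section{The absolute continuity result}

\subsection{Theorem A: precise formulation and outline of proof}

\begin{thmA}
Assume (H1)--(H3) and one of the following:
\begin{itemize}
\item[(i)] $\Sigma^2$ is transversal at every point of $p(A)$, and \eqref{main} holds;
\item[(ii)] $r=\infty$.
\end{itemize}
Then $\nu_{\Sigma^1}(p^{-1}Z)=0$ for every Borel set $Z\subset\Sigma^2$ with $\nu_{\Sigma^2}(Z)=0$.
\end{thmA}

In case (ii) the bound $R$ is no restriction, since $A$ can be split into countably many pieces. Maps of compact manifolds are included: embed the manifold in a Euclidean space and precompose with a tubular retraction. For a $C^\infty$ map of a compact manifold and a Borel null set $Z\subset\Sigma^2$, it follows that $W^{ss}_x$ misses $Z$ for almost every $x$ at which $\Sigma^1$ is transversal. Otherwise the Jankov--von Neumann selection theorem would produce a holonomy into $Z$ on a set of positive measure.

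We compare the disks through their images under $G_n$, where $p$ moves points by a bounded amount.

\begin{defn}
A point $u\in O$ is \emph{$n$-flat} if there are a norm $\|\cdot\|$ on $\R^k$, a linear isometry $I$ of $(\R^k,\|\cdot\|)$ into $\Bc^{n+1}$, and a $C^1$ map $\theta$ from a neighborhood of $\{\|w\|\le n\}$ into the domain of $G_n$, such that $\theta(0)=u$ and, for $\|w\|\le n$,
\[
|d(G_n\circ\theta)_w-I|<\frac1n,\qquad\Big|\frac{\det d\theta_w}{\det d\theta_0}-1\Big|<\frac1n,\qquad|\theta(w)-u|<\frac1n .
\]
A pair $(x,y)\in\Sigma^1\times\Sigma^2$ is \emph{$n$-good} if both points are $n$-flat and there is an invertible linear map $L$ of $\R^k$ with
\begin{equation}\label{parallel}
|dG^1_n(x)v-dG^2_n(y)Lv|<n^{-2}\big(|dG^1_n(x)v|+|dG^2_n(y)Lv|\big)\qquad\text{for all }v\ne0 .
\end{equation}
\end{defn}

Goodness is symmetric in the two disks, and it is an open condition, as one sees by translating $\theta$. Let $A^*$ be the Borel set of $x\in A$ such that $(x,px)$ is $n$-good for all large $n$. It is the union of the sets $A^*_{M,N}$ of those $x$ for which $x$ and $px$ satisfy (U1), $\sup_nd_n(x,px)\le M$, and $(x,px)$ is $n$-good for all $n\ge N$.

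\begin{prop}\label{ae}
Under the hypotheses of Theorem A, and for any allowed $\la$, $\Leb(A\setminus A^*)=0$.
\end{prop}

The next proposition uses neither \eqref{main} nor (H3).

\begin{prop}\label{crit}
For every $x\in A^*$ the limit $\Delta(x)=\lim_nJ^1_n(x)/J^2_n(px)$ exists in $(0,\infty)$. Given $M,N$ and $t>0$, every point of $A^*_{M,N}$ has a neighborhood $O'$ such that
\[
\Leb(pK)\ge\Big(\frac t{t+M}\Big)^k\int_K\Delta\,d\Leb
\]
for each compact $K\subset A^*_{M,N}\cap O'$ on which $p$ is continuous.
\end{prop}

\begin{proof}[Proof of Theorem A assuming Propositions \ref{ae} and \ref{crit}]
If $p^{-1}Z$ had positive measure, then by Proposition \ref{ae} and Lusin's theorem it would contain a compact set $K$ of positive measure to which Proposition \ref{crit} applies. Then $pK\subset Z$ would have positive measure.
\end{proof}

\subsection{Almost every pair is good}

\begin{proof}[Proof of Proposition \ref{ae}]
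For $c>0$ put $c'=2c/\tau$ and $\mu'=\mu-c'$. Fix $c$ so small that
\[
3c\le c_0,\qquad c'\le\min\{c_1,\ \mu/2,\ \kappa/16\},\qquad\gamma<R+\mu',\qquad\kappa(r,\mu',\gamma)\ge\kappa/2 .
\]
In case (i) let $\gamma'=\gamma$ and $r'=r$. In case (ii) let $\gamma'=c/(10k)$, and take $r'$ so large that $\kappa(r',\mu',\gamma')\ge\kappa/2$. The uniformity sets of $\Sigma^2$ are formed with the order $r'$.

Let $A_M$ be the set of $x\in A\cap\Lambda_M^*$ such that $\sup_nd_n(x,px)\le M$ and $px$ lies in $\Lambda^*_M$ in case (i), or in $\Lambda_M$ in case (ii). These sets exhaust $A$. Fix $M$, take $n$ large, and put
\[
T=e^{cn},\qquad\eta=T^{-1/5}.
\]
We will show that for all $x\in A_M$ outside a set of measure at most $n^CT^{-1/10}$, the point $px$ is $n$-flat and $(x,px)$ satisfies \eqref{parallel}. The same statement for $\Sigma^2=\Sigma^1$ and $p=\Id$ gives the flatness of $x$. The Borel--Cantelli lemma then finishes the proof.

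\medskip\noindent{\it Step 1: subdivision.}
Let $J$ range over the at most $Cn$ powers of two needed to cover the values of $J^1_n$ on $A_M$. By Lemma \ref{count}, the set $\{x\in A_M:J\le J^1_n(x)<2J\}$ is a union of at most $n^CJT^{-k}$ sets $S$ of $H^1_n$-diameter at most $T$.

Let $x,x'\in S$. For $j\le\tau n/2$, \eqref{early} gives $d_j(x,x')\le CTe^{-\gamma n/2}\le1$. For $\tau n/2\le j\le n$ we have $d_j(x,x')\le T\le e^{c'j}$. Consequently
\begin{equation}\label{image}
d_j(px,px')\le3Me^{c'j}\quad(0\le j\le n),\qquad d_n(px,px')\le2T .
\end{equation}
We split each $S$ into at most $n^CT^{1/10}$ subsets whose images under $p$ have Euclidean diameter at most $e^{-\gamma'n}$. In case (i) this is possible by Lemma \ref{few}. In case (ii) we simply cover all of $\Sigma^2$ by $Ce^{k\gamma'n}=CT^{1/10}$ cubes. From now on $S$ is one of these subsets, $x_0\in S$ and $y_0=px_0$.

\medskip\noindent{\it Step 2: passage to polynomials.}
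Lemma \ref{poly} at $x_0$, together with \eqref{HG}, gives a polynomial $\bar G^1_n$ such that on $S$
\begin{equation}\label{err1}
|G^1_n-\bar G^1_n|\le1,\qquad|dG^1_nv-d\bar G^1_nv|\le e^{-\kappa n/4}|dG^1_nv| .
\end{equation}
On $\Sigma^2$ apply Lemma \ref{poly} at $y_0$ with the triple $(r',\mu',\gamma')$, and denote the resulting maps by $H'_n$ and $\bar H'_n$. By \eqref{image}, $p(S)$ has $H'_n$-diameter at most $3M$. Form $\bar G^2_n$ from the same polynomials, but with the original weights $e^{\mu j}$. This multiplies the errors by at most $e^{c'n}\le e^{\kappa n/16}$. Hence, wherever $|\bar H'_n-\bar H'_ny_0|\le C$, and in particular on $p(S)$, the map $G_n^2$ is defined and
\begin{equation}\label{err2}
|G^2_n-\bar G^2_n|\le1,\qquad|dG^2_nv-d\bar G^2_nv|\le|d\bar H'_nv| .
\end{equation}
Define
\[
P^i=\frac{\bar G^i_n-\bar G^2_ny_0}{C_1T}\quad(i=1,2),\qquad Q=\frac{\bar H'_n-\bar H'_ny_0}{C_1}.
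\]
Choose Euclidean norms as in Sect.~\ref{sec:vol}, one on the span of the values of $P^1$ and $P^2$ and one on that of $Q$. For a suitable constant $C_1$ we have $|P^2|,|Q|\le1$ on $p(S)$, and
\[
|P^1x-P^2(px)|\le C/T\le\eta^4\qquad(x\in S).
\]
On $p(S)$, the determinant $\det d(P^2,Q)$ lies in $[e^{-Cn},e^{Cn}]$. So $p(S)$ is covered by at most $Cn^3$ semialgebraic sets of bounded complexity of the form
\[
Y=\{|P^2|\le1,\ |Q|\le1,\ a\le\det d(P^2,Q)\le(1+n^{-2})a\},\qquad a>0 .
\]

\medskip\noindent{\it Step 3: the exceptional set.}
For each such $Y$, discard from $S$ the set $E$ of Lemma \ref{two}. By \eqref{err1}, $\det dP^1\ge J/(CT^k)$ on $S$, so $S\cap E$ has outer measure at most $C\eta T^k/J$. Summing over $Y$, $S$ and $J$, the total discarded is at most
$n^CT^{1/10}\eta=n^CT^{-1/10}$.

\medskip\noindent{\it Step 4: the remaining points.}
Suppose $x\in S$ was not discarded, and $y=px\in Y$. Let $\theta$ be given by Lemma \ref{two}(a). By \eqref{err2}, the derivatives of $G^2_n\circ\theta$ and $\bar G^2_n\circ\theta$ differ by at most $C$. Putting $I=d(G^2_n\circ\theta)_0$, we get
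\[
\co(I)\ge C^{-1}T\eta,\qquad|d(G^2_n\circ\theta)_w-I|\le CT\eta^2\quad\text{for }|w|\le\eta^2 .
\]
Let $\|w\|=|Iw|$. The ball $\{\|w\|\le n\}$ lies in $\{|w|<\eta^2\}$, and on it $d(G_n^2\circ\theta)-I$ has norm at most $C\eta$ relative to $\|\cdot\|$. On the same ball, $\det d((P^2,Q)\circ\theta)$ varies by a factor $1+O(\eta)$. Since $\theta$ takes values in $Y$, it follows that $\det d\theta$ varies by a factor $1+O(n^{-2})$, and that $|\theta(w)-y|\le Ce^{-\gamma'n}$. Thus $y$ is $n$-flat.

Finally, define $L$ by letting $dP^2_yLv$ be the orthogonal projection of $dP^1_xv$ to $dP^2_y(\R^k)$. Then \eqref{parallel} holds, with exponentially small relative error, by Lemma \ref{two}(b), \eqref{err1} and the estimates just made.
\end{proof}

\subsection{Completing the proof}

Let $\Omega_n(u,t)$ be the connected component containing $u$ of $\{u'\in O:d_n(u,u')<t\}$. For an $n$-flat point $u$ with chart $\theta$, let $V_n(u)=\theta(\{\|w\|<n\})$.

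\begin{lem}\label{balls}
Fix $t>0$. The following hold for large $n$, uniformly over all $n$-flat points $u$.
\begin{itemize}
\item[(a)] $\Omega_n(u,t)\subset V_n(u)$, and $\{u'\in V_n(u):d_n(u,u')\le t\}\subset\Omega_n(u,2t)$.
\item[(b)] $J_n(u)\Leb(\Omega_n(u,t))=(1+o(1))\,\omega_kt^k$.
\item[(c)] $\int_SJ_n\,d\Leb\le(1+o(1))\,\omega_kt^k$ for every Borel $S\subset V_n(u)$ of $d_n$-diameter at most $2t$.
\end{itemize}
\end{lem}

\begin{proof}
The map $G_n\circ\theta$ changes distances by factors in $[1-1/n,1+1/n]$. So $\theta$ is a diffeomorphism onto the open set $V_n(u)$, on whose boundary $d_n(u,\cdot)\ge n-1$. Hence $\Omega_n(u,t)$ lies between the images of the balls of radii $t/(1\pm1/n)$, and (a) follows. Next,
$(J_n\circ\theta)\det d\theta=\det d(G_n\circ\theta)=1+o(1)$.
Thus $J_n$ is constant on $V_n(u)$ up to a factor $1+o(1)$, and $\int_SJ_n\,d\Leb=(1+o(1))\vol(\theta^{-1}S)$. This gives (b), and (c) follows from the diameter bound of Sect.~\ref{sec:vol}.
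\end{proof}

\begin{proof}[Proof of Proposition \ref{crit}]
Let $x\in A^*_{M,N}$, let $\Delta_n(x)=J^1_n(x)/J^2_n(px)$, and let $L$ satisfy \eqref{parallel} at time $n$. By (U1), $|dG_nv|\le Me^\mu|dG_{n-1}v|$ at both points. Dropping the last coordinate, we see that the same $L$ satisfies \eqref{parallel} for $G_{n-1}$, with $Cn^{-2}$ in place of $n^{-2}$. So $\Delta_n$ and $\Delta_{n-1}$ both equal $(1+O(n^{-2}))\det L$, and $\log\Delta_n$ converges.

Put $t'=2t+2M$. Take $N'\ge N$ so large that, for $j\ge N'$, we have $2t'e^{-\mu j}<1/M$ and Lemma \ref{balls}(a) holds at time $j$ for the radii $t'$ and $2t'Me^\mu$. Let $O'$ be a ball about the given point on which $G_{N'}$ is defined and which has $d_{N'}$-diameter less than $t'$. We claim that for $n\ge N'$,
\begin{equation}\label{onesheet}
x,x'\in A^*_{M,N}\cap O',\quad d_n(x,x')\le t'\qquad\Longrightarrow\qquad x'\in V_n(x).
\end{equation}
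Indeed, $x'\in\Omega_{N'}(x,2t')$. If $x'\in\Omega_j(x,2t')$ with $N'\le j<n$, then (U1) gives $x'\in\Omega_{j+1}(x,2t'Me^\mu)\subset V_{j+1}(x)$. As $d_{j+1}(x,x')\le t'$, Lemma \ref{balls}(a) gives $x'\in\Omega_{j+1}(x,2t')$. The claim follows by induction.

For $K$ as in the statement and $y\in\Sigma^2$, let $S_y=\{x\in K:y\in\Omega_n(px,t)\}$. The relation $y\in\Omega_n(y',t)$ is open in $(y,y')$, so Fubini's theorem gives
\[
\int_KJ^1_n(x)\Leb(\Omega_n(px,t))\,dx=\int\!\!\int_{S_y}J^1_n(x)\,dx\,dy .
\]
By Lemma \ref{balls}(b), the left side is $(1+o(1))\,\omega_kt^k\int_K\Delta_n$. Each $S_y$ has $d_n$-diameter at most $t'$. So by \eqref{onesheet} and Lemma \ref{balls}(c), the inner integral on the right is at most $(1+o(1))\,\omega_k(t+M)^k$. It vanishes unless $y$ is within $1/n$ of the compact set $pK$. Letting $n\to\infty$ proves the proposition, and with it {\bf Theorem A}.
\end{proof}

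\section{Derivative computation}

\subsection{The general formula}

Without a splitting, the derivative at time $n$ may be much smaller than at earlier times, so the formula uses all times up to $n$. For $x\in\Sigma^i$ let
\[
K^i_n(x)=\{v\in T_x\Sigma^i:\ |df^j_xv|\le e^{\la j}\ \text{ for }0\le j\le n\}.
\]

\begin{thmB}
Assume the hypotheses of Theorem A, and let $\la$ be allowed. On the full measure subset $A^*$ of $A$, the limit
\[
\operatorname{Jac}p\,(x)=\lim_{n\to\infty}\frac{\vol K^2_n(px)}{\vol K^1_n(x)}
\]
exists in $(0,\infty)$. For every Borel set $B\subset A^*$ on which $p$ is injective,
\begin{equation}\label{jac}
\nu_{\Sigma^2}(pB)=\int_B\operatorname{Jac}p\ d\nu_{\Sigma^1}.
\end{equation}
In case (i), \eqref{jac} holds for every Borel set $B\subset A$ on which $p$ is injective.
\end{thmB}

\begin{proof}
We have $\nu_{\Sigma^i}=J^i_0\Leb$ and $\vol K^i_n=\omega_kJ^i_0/J^i_n$. So the limit exists and equals $\Delta\cdot(J^2_0\circ p)/J^1_0$, and it suffices to show that the measure $\beta(B')=\Leb(pB')$ on $B$ equals $\Delta\Leb$. Here the sets $pB'$ and the map $(p|_B)^{-1}$ are Borel, by the Lusin--Souslin theorem.

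Let $B'\subset B\cap A^*_{M,N}$ be Borel, and fix $t$. Up to a null set, $B'$ is a countable disjoint union of compact sets as in Proposition \ref{crit}, and their images are disjoint. Summing and letting $t\to\infty$ gives $\beta(B')\ge\int_{B'}\Delta$. Hence $\beta\ge\Delta\Leb$ on $B$. As goodness is symmetric, the same argument applies to $(p|_B)^{-1}$ on all of $pB$, and gives $\Leb\ge\Delta^{-1}\beta$ on $B$. This proves \eqref{jac}.

In case (i), Theorem A applies to $(p|_B)^{-1}$ for any $B\subset A$ as in the last assertion. It shows that $p(B\setminus A^*)$ is null.
\end{proof}

\subsection{Tempered orbits}

An admissible point $z$ is \emph{tempered} if there are splittings $\Bc=E^+_j\oplus E^-_j$, $j\ge0$, with projections $\pi^\pm_j$ and $\dim E_j^+=k$, and norms $|\cdot|_j$, with the following properties. The norm $|\cdot|_j$ agrees with $|\cdot|$ up to factors $e^{o(j)}$ and satisfies $|v|_j=\max\{|\pi^+_jv|_j,|\pi^-_jv|_j\}$. The operator $B_j=df_{f^jz}$ maps $E^\pm_j$ into $E^\pm_{j+1}$, and
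\[
|B_jv|_{j+1}\ge e^{\la^+}|v|_j\ \text{ on }E^+_j,\qquad|B_jv|_{j+1}\le e^{\la^-}|v|_j\ \text{ on }E^-_j .
\]

\begin{thmC}
Assume (H1)--(H3) with any $r>1$. Suppose that $\Sigma^2$ is transversal at every point of $p(A)$, and that each $x\in A$ lies in $W^{ss}_z$ for some tempered $z$. Then $p$ is absolutely continuous in the sense of Theorem A, and \eqref{jac} holds for every Borel $B\subset A$ on which $p$ is injective, with
\[
\operatorname{Jac}p\,(x)=\lim_{n\to\infty}\frac{\det(df^n_x|T_x\Sigma^1)}{\det(df^n_{px}|T_{px}\Sigma^2)}\qquad\text{for every }x\in A .
\]
\end{thmC}

In the setting of \cite{BY}, almost every point for the invariant measure is tempered, by \cite[Lemma 2.8]{BY}. The holonomies along the leaves of such points satisfy our hypotheses after a small change of $\la^\pm$, by \cite[Theorem 3.1 and Lemma 3.3]{BY}. The uniform bound for their Jacobians on a stack of leaves is a bound on the limit above \cite[Lemma 4.9]{BY}.

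\begin{proof}
We verify goodness by the usual cone estimates. Fix $\la<\la'$ in $(\la^-,\min\{0,\la^+\})$, define $G_n$ using $\la$, and put $a=(\la'-\la)/2$. By Proposition \ref{crit} and the proof of Theorem B, it is enough to show that $A^*=A$ and to identify $\Delta$.

Fix $x\in A$ and a corresponding $z$. Let $u_0$ be either $x$ or $px$, viewed in its own disk. Operators between individual times are measured with the norms $|\cdot|_j$; returning to $|\cdot|$ at times up to $n$ costs a factor $e^{o(n)}$. The positive constants $c,C$ may depend on $x$.

Call $|\pi^-_jv|_j/|\pi^+_jv|_j$ the slope of $v$ at time $j$. Let $|B-B_j|\le\e$ with $\e$ small. If $v$ has slope $t\le1$, then $|Bv|_{j+1}\ge e^{\la'}|v|_j$, and $Bv$ has slope at most
\begin{equation}\label{slope}
(e^{\la^-}t+\e)/(e^{\la^+}-\e)<1 .
\end{equation}
If instead $Bv$ has slope at least $1$, then $|Bv|_{j+1}\le(e^{\la^-}+\e)|v|_j$. Along the orbit of $u_0$ we have $|df-B_j|\le Ce^{-cj}$. So transversality forces $dF_j(u_0)v$ to have slope less than $1$ for all large $j$, for each $v\ne0$. By compactness of the unit sphere, this holds from some large time $j_0$ on, independent of $v$.

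For large $n$ consider the compact set
\[
X_n=\{u:\ |F_ju-F_ju_0|\le e^{-an}\ \text{ for }-1\le j\le n\}.
\]
For $u\in X_n$ and $j\le n$, the derivatives of $f$ at $F_ju$ and $F_ju_0$ differ by $O(e^{-cn})$. By \eqref{slope}, the slopes in the range of $dF_j(u)$ are at most $\min\{1,Ce^{-cj}\}$ for $j_0\le j\le n$. Put $D_j(u)=\pi^+_jdF_j(u)$ and $l=\lfloor\delta n\rfloor$, with $0<\delta<1/2$. For small $\delta$, \eqref{chain} and transversality give $D_l(u)=(\Id+O(e^{-cn}))D_l(u_0)$. For $l\le j<n$ we have $D_{j+1}(u)=(B_j|_{E^+_j}+O(e^{-cn}))D_j(u)$. Let $S_j:E^+_n\to E^+_j$ be the inverse of $B_{n-1}\cdots B_j|_{E^+_j}$. Multiplying at most $n$ of these relations, we find that on $X_n$
\begin{align}
\det D_n(u)/\det D_n(u_0)&=1+O(e^{-cn}),\label{t1}\\
|dF_j(u)D_n(u)^{-1}-S_j|&\le Ce^{-cn}e^{-\la'(n-j)}\qquad(l\le j\le n).\label{t2}
\end{align}
The lower bound on growth in the cone also gives
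\begin{equation}\label{t3}
|dF_j(u)D_n(u)^{-1}|\le Ce^{-\la'(n-j)}\qquad(-1\le j\le n).
\end{equation}

For $w\in E^+_n\cong\R^k$ put $Iw=(e^{\mu j}S_jw)_{0\le j\le n}$ and $\|w\|=|Iw|\ge e^{\mu n}|w|$. The map $\Pi(u)=\pi^+_n(F_nu-F_nu_0)$ has invertible derivative $D_n$ on $X_n$. Lift the segment from $0$ to $w$ under $\Pi$, starting at $u_0$, where $\|w\|\le2n$. By \eqref{t3}, each $F_j$ moves by at most $e^{-2an+o(n)}$ along the lift, which therefore stays in the interior of $X_n$ and is complete. The endpoints define a $C^1$ inverse branch $\theta$ of $\Pi$.

The $j$th coordinate of $d(G_n\circ\theta)-I$ is $e^{\mu j}(dF_jD_n^{-1}-S_j)$. It is exponentially small relative to $\|\cdot\|$: for $j\ge l$ by \eqref{t2}, and for $j<l$ because both terms are at most $e^{-2a(n-l)+o(n)}$. Together with \eqref{t1}, this shows that $u_0$ is $n$-flat.

The isometry $I$ is the same for $x$ and $px$. So $(x,px)$ is $n$-good with $L=D^2_n(px)^{-1}D^1_n(x)$, and $J^1_n(x)/J^2_n(px)=(1+o(1))\det L$. By \eqref{t2} with $j=n$, also $\det dF^1_n(x)/\det dF^2_n(px)=(1+o(1))\det L$. This identifies the Jacobian.
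\end{proof}

\section{Sharpness of the smoothness condition}

Stable foliations of $C^1$ Anosov diffeomorphisms can fail to be absolutely continuous \cite{RY}. Without Lyapunov regularity, failure occurs for every $r$ not covered by \eqref{main}, including the case of equality.

\begin{thmD}
Let $\la^\pm$ and $R$ be as in Section 1, let $k\ge1$ and $1<r<\infty$, and suppose that \eqref{main} fails. Then there are a $C^r$ map $f$ on an open subset $U$ of a Euclidean space, $C^\infty$ disks $\Sigma^1,\Sigma^2$ of dimension $k$, and a homeomorphism $p:\Sigma^1\to\Sigma^2$, such that (H1)--(H3) hold with $A=\Sigma^1$, both disks are transversal everywhere, their orbits stay in a compact subset of $U$, and $p$ carries a set of full measure onto a null set.
\end{thmD}

As in the examples showing that Yomdin's estimates are sharp \cite{Y}, we let the dynamics amplify an oscillation that is small in $C^r$. We do so on one disk only, during periods in which both disks are being contracted.

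\begin{proof}
Taking products, we may assume $k=1$. A map can be slowed down by adding a coordinate that cycles through $N$ disjoint intervals, by locally constant maps, and letting the original map act once per cycle. This divides all rates by $N$. Since \eqref{main} is homogeneous, we may therefore assume $b:=e^R\ge10$. In this proof put $\mu=-\la^-$, $a=e^{-\mu}$ and $\ell=(r-1)\mu/(R+\mu)$. The failure of \eqref{main} reads
\begin{equation}\label{fail}
\la^+\le\frac{R+\mu}{1+\ell}-\mu .
\end{equation}

\medskip\noindent{\it The map.}
We use integers $m_1\ll m_2\ll\cdots$, each chosen sufficiently large in terms of its predecessors. Let
\[
L_i=\lceil\ell m_i+\sqrt{m_i}\,\rceil,\qquad q_i=\lceil a^{-m_i}\rceil,\qquad\varphi_q(u)=u+\frac{\sin2\pi qu}{4\pi q}.
\]
Write $\mathbf e(u)=e^{2\pi\sqrt{-1}\,u}$, and define circle maps $h_i$ by $h_i(\mathbf e(u))=\mathbf e(\varphi_{q_i}(u))$. Let $\beta$ be a smooth function supported in $(1/2,2)$ with $\beta(1)=1$. For $|\zeta|=1$ and $z\in\R$ put
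\[
\Psi(\zeta,z)=\sum_i\beta(a^{-m_i}z)\,(a/b)^{L_i}\,(h_i(\zeta)-\zeta).
\]
The terms have disjoint supports. The $i$th has $C^r$ norm at most $C(a/b)^{L_i}q_i^{r-1}\le Ce^{-(R+\mu)\sqrt{m_i}}$, so $\Psi$ is $C^r$. Define six maps of $(\zeta,w)\in\mathbb C^2$, the first three for $\zeta\ne0$:
\begin{gather*}
g_1=\big((\zeta/|\zeta|)^{\lfloor b\rfloor},0\big),\qquad g_2=\big((\zeta/|\zeta|)^{\lceil b\rceil},0\big),\qquad g_3=\big(\zeta,\Psi(\zeta/|\zeta|,z)\big),\\
g_4=(a\zeta,bw),\qquad g_5=(\zeta+w,0),\qquad g_6=(b\zeta,0).
\end{gather*}
On the corresponding open subset $U$ of $\mathbb C^2\times\R^2$ let
\[
f(\zeta,w,z,\xi)=\big(g_s(\zeta,w),\ az,\ 10\xi-s\big)\qquad\text{if }s<10\xi<s+1,\quad s=1,\dots,6 .
\]

The decimal digits of $\xi$ prescribe the order in which the $g_s$ act. Let $\xi_0$ encode the following order, starting from $|\zeta|=1$, $w=z=0$. \emph{Stage $i$} begins at time $m_i$: apply $g_3$ once, $g_4$ exactly $L_i$ times, $g_5$ once, and then $g_6$ until $|\zeta|\in[1,b)$. Before and between the stages apply $g_1$ and $g_2$, chosen so that the product of the exponents over any $j$ consecutive such steps is within a factor $2$ of $b^j$. The greedy choice achieves this. Let
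\[
\Sigma^1=\{(\mathbf e(u),0,0,\xi_0):0<u<1\},\qquad\Sigma^2=\{(\mathbf e(u),0,1,\xi_0):0<u<1\}.
\]
Their orbits stay in a compact subset of $U$. Along them, in the maximum norm, $|df|$ is at most the exponent used when $s=1,2$, at most $b$ when $s=4,6$, and bounded when $s=3,5$. A time window of length $n$ meets $o(n)$ stages, uniformly in its position. Hence $R(\cdot)\le R$.

\medskip\noindent{\it The holonomy.}
On $\Sigma^1$, the $\zeta$-coordinate at time $j$ is $\rho_j\mathbf e(N_ju)$ for some $\rho_j>0$ and integer $N_j$, and $w=0$. On $\Sigma^2$, stage $i$ has the additional effect of applying $h_i$ to the angle. So between the $i$th and $(i+1)$st uses of $g_5$, the $\zeta$-coordinate is $\rho_j\mathbf e(N_j\psi_i(u))$, where
\[
\psi_0=\Id,\qquad\psi_i=\varphi_{Q_i}\circ\psi_{i-1},\qquad Q_i=N_{m_i}q_i .
\]
We have $\psi_i'\ge2^{-i}$, and we may assume $Q_{i+1}\ge2^iQ_i$. Then $\psi_i$ converges uniformly to a monotone map $\psi$ of $[0,1]$ onto itself, with $|\psi-\psi_{i-1}|\le1/Q_i$. If $\psi(y)=\psi(y')$ then $|y-y'|\le2^i/Q_i\to0$, so $\psi$ is a homeomorphism. Let $p=\psi^{-1}$.

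Put $e_j=\rho_jN_ja^{-j}$. This sequence is unchanged by the steps $g_4$, is multiplied by $1/a$ at the steps $g_3$, and satisfies $e_j\le2e_{j'}$ for $j\le j'$. So up to the $i$th use of $g_5$ we have $e_j\le Ce_{m_i}\le CQ_i$. Between the $(i-1)$st and $i$th uses of $g_5$, the $\zeta$-coordinates of the orbits of $x=\psi(y)$ and $y$ therefore differ by at most $2\pi\rho_jN_j/Q_i\le Ca^j$. The $w$-coordinate of the orbit of $y$ vanishes unless $m_i<j\le m_i+L_i+1$, and then it is at most $a^{L_i}/q_i\le Ca^j$. The $z$-coordinates differ by $a^j$. Thus $p(x)\in W^{ss}_x$.

Let $n_j$ be the number of steps $g_4$ before time $j$. Then $\log e_j=(R+\mu)(j-n_j)+o(j)$ and $\limsup n_j/j=\ell/(1+\ell)$. As $\psi_i'\ge2^{-i}$, the lower growth rate of tangent vectors to either disk is at least the right side of \eqref{fail}. Both disks are therefore transversal everywhere.

\medskip\noindent{\it Singularity.}
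Fix $y\in(0,1)$. Choose $v\in Q_i^{-1}\Z$ with $\psi_{i-1}(y)\in[v,v+1/Q_i]$, and let $y_t=\psi_{i-1}^{-1}(v+t/Q_i)$. Then $y\in[y_0,y_1]$ and $y_1-y_0\to0$. Since $m_i$ is chosen after $\psi_{i-1}$, we may arrange that $\log\psi_{i-1}'$ varies by at most $1/i$ on every such interval. Also $\psi=\varphi_{Q_i}\circ\psi_{i-1}+o(1/Q_i)$. Hence, as $i\to\infty$,
\[
\frac{y_{1/4}-y_0}{y_1-y_0}\to\frac14,\qquad\frac{\psi(y_{1/4})-\psi(y_0)}{\psi(y_1)-\psi(y_0)}\to\frac14+\frac1{4\pi}.
\]
So $\psi$ has a finite nonzero derivative at no point. Being monotone, it has $\psi'=0$ almost everywhere. There is thus a null set $Z$ for which $p^{-1}Z=\psi(Z)$ has full measure.
\end{proof}

\begin{rmk}
With $L_i=im_i$ the map above is $C^\infty$ and $p$ is still singular. Tangent vectors to $\Sigma^1$ then have lower growth rate $\la^-$ and upper growth rate $R$. So even for $C^\infty$ maps, the inequality $\la^-<\la^+$ must be strict, and the $\liminf$ in the definition of transversality cannot be replaced by a $\limsup$.
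\end{rmk}

\begin{rmk}
Theorems A and D settle the required smoothness when both disks are transversal. The proof of Theorem A(ii), which assumes no transversality of $\Sigma^2$, uses only a finite number of derivatives, depending on $k$, $\la^\pm$ and $R$. We have not determined the least such number.
\end{rmk}

\end{document}
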